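\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{{\re}^d}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Bernstein Numbers of Isotropic and Dominating Mixed Besov Embeddings: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of V.~K.~Nguyen's theorems on the Bernstein numbers of the embeddings of $B^t_{p_1,q}((0,1)^d)$ and $S^t_{p_1,p_1}B((0,1)^d)$ into $L_{p_2}((0,1)^d)$. The upper bounds come from choosing a single vector in a given subspace, and need no Weyl numbers, nonlinear widths or entropy numbers. The method also settles the mixed case $2<p_1<p_2<\infty$ for $t>1/p_1$, which Nguyen left open.
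\end{abstract}

\section{Introduction}

Let $A:X\to Y$ be a bounded linear operator between Banach spaces. Its Bernstein numbers
\[
b_n(A)=\sup_{\substack{F\subset X\\ \dim F=n}}\ \inf_{f\in F\setminus\{0\}}\frac{\|Af|Y\|}{\|f|X\|},\qquad n\in\N,
\]
measure how well $A$ can be bounded from below on an $n$-dimensional subspace. They are the operator version of Tikhomirov's Bernstein widths \cite[Chapter 3]{Ti}. They have most properties of $s$-numbers, but Pietsch \cite{Pie} showed that they are not additive. One therefore cannot estimate them by cutting an operator into blocks and adding the results.

Orders of Bernstein widths were found by Tsarkov and Maiorov for univariate periodic Sobolev classes, see \cite[p.~194]{Ti}, and by Galeev \cite{Ga} for periodic classes of large mixed smoothness. Nguyen \cite{Ng1} treated isotropic and dominating mixed Besov spaces on the cube, including small smoothness. His upper bounds rest on comparisons with Weyl numbers and nonlinear widths. In the sequel \cite{Ng2}, on mixed Sobolev spaces, entropy numbers take the place of nonlinear widths.

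Here we prove both main theorems of \cite{Ng1} from the definition of $b_n$. The point is that additivity is not needed: every subspace contains \emph{one} vector that satisfies the required estimates on \emph{all} wavelet levels at once (Proposition \ref{key}). This vector is either an extreme point of a section of a box or a reproducing kernel.

Section \ref{sec2} states the results. Section \ref{sec3} contains what we need about subspaces of sequence spaces, and Section \ref{sec4} sets up the wavelet description. The two theorems are proved together in Section \ref{sec5}. Section \ref{sec6} is a supplement on the case $2<p_1<p_2$ and is not used elsewhere.

\subsection*{Notation}
We write $\Omega=(0,1)^d$, $\N_0=\N\cup\{0\}$ and $a_+=\max(a,0)$. The $\ell_u$-norm of a sequence is $\|x\|_u$, and $L_u$ without a domain means $L_u(\R)$. For a set, $|\cdot|$ is its cardinality or its volume. Scalars are complex. The constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$, $t$, the exponents and the chosen wavelets.

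\section{The main results}\label{sec2}

Put $\rho=\max(p_2,2)$ and, if $p_1>2$ and $p_2\le p_1$,
\[
\tau=\frac{1/\rho-1/p_1}{p_1/2-1}.
\]
Thus $\tau=1/p_1$ for $p_2\le2$, and $\tau=0$ for $p_1=\infty$.

\begin{theorem}\label{main1}
Suppose that $1\le p_1,p_2,q\le\infty$ and $\frac td>(\frac1{p_1}-\frac1{p_2})_+$. Then
\[
b_n\big(id:B^t_{p_1,q}(\Omega)\to L_{p_2}(\Omega)\big)\asymp n^{-\alpha},\qquad n\in\N,
\]
with the following exponents:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
{\rm(A)}&\alpha=\frac td&\text{if } p_1\le\rho;\\
{\rm(B)}&\alpha=\frac td-\frac1{p_1}+\frac1\rho&\text{if } p_1>2,\ p_2\le p_1,\ \frac td>\tau;\\
{\rm(C)}&\alpha=\frac{tp_1}{2d}&\text{if } p_1>2,\ p_2\le p_1,\ \frac td<\tau.
\end{array}
\]
\end{theorem}

\begin{theorem}\label{main2}
Suppose that $1\le p_1\le\infty$, $1<p_2<\infty$ and $t>(\frac1{p_1}-\frac1{p_2})_+$. Then
\[
b_n\big(id:S^t_{p_1,p_1}B(\Omega)\to L_{p_2}(\Omega)\big)\asymp n^{-\alpha}(\log n)^{(d-1)\beta},\qquad n\ge2,
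\]
with the following exponents:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
{\rm(A)}&\alpha=t,\ \beta=t+\frac12-\frac1{p_1}&\text{if } p_1\le2,\ t>\frac1{p_1}-\frac1\rho;\\
{\rm(B)}&\alpha=\beta=t-\frac1{p_1}+\frac1\rho&\text{if } p_1>2,\ p_2\le p_1,\ t>\tau;\\
{\rm(C)}&\alpha=\frac{tp_1}2,\ \beta=t+\frac12-\frac1{p_1}&\text{if } p_1>2,\ p_2\le p_1,\ t<\tau;\\
{\rm(D)}&\alpha=t,\ \beta=0&\text{if } p_1,p_2\le2,\ t\le\frac1{p_1}-\frac12.
\end{array}
\]
\end{theorem}

\begin{remark}
These are Theorems 2.1 and 2.2 of \cite{Ng1} (arXiv numbering), with cases merged by means of $\rho$. In the first theorem, (A) is case (i) there, (B) is (ii)--(iii) and (C) is (iv). In the second, (A) is (ii), (B) is (iii)--(iv), (C) is (v) and (D) is (i). The value $p_1=2$, which \cite{Ng1} also lists under our (B) and (C), belongs to (A) and gives the same exponents. Two endpoints come at no extra cost: $p_2=1$ in Theorem \ref{main1}\,(C), and $t=\frac1{p_1}-\frac12$ in (D).
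\end{remark}

For mixed smoothness and $2<p_1<p_2<\infty$, the bounds in \cite{Ng1} leave $\beta$ between $t$ and $t+\frac12-\frac1{p_1}$. The following supplement appears to be new.

\begin{theorem}\label{main3}
If $2<p_1<p_2<\infty$ and $t>\frac1{p_1}$, then the formula of Theorem \ref{main2} holds with $\alpha=\beta=t$.
\end{theorem}

We do not treat $t\le1/p_1$ in this range. As in \cite{Ng1}, the borderline between (B) and (C) is also excluded.

\subsection*{Comparison with the earlier proof}
The upper bounds in \cite{Ng1} use two chains of results. One is Pietsch's inequality between Bernstein and Weyl numbers \cite{Pie}, followed by the orders of the Weyl numbers, which are main results of \cite{Lu} and \cite{NS}. The other is the topological comparison with nonlinear widths \cite{DHM}, followed by the equivalence of several such widths \cite{DKLT} and the construction of continuous approximation maps. Proposition \ref{key} and the elementary lemma behind it replace both chains.

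Our lower bounds follow the pattern of \cite{Ng1}, with one lemma on Euclidean sections in place of duality and Gelfand numbers. The only results we quote are the Gaussian concentration inequality and the standard descriptions of the function spaces in Proposition \ref{wave}.

\section{Subspaces of sequence spaces}\label{sec3}

Both parts of the first lemma are classical. Part (i) goes back to V.~D.~Milman, see \cite[Lemma 4]{Pl}; for its use with non-compact Besov embeddings see \cite{CLY,EL}. Part (ii) is the usual argument for Grothendieck's theorem on subspaces of $L_\infty$ \cite[Theorem 5.2]{Ru}. It amounts to the bound $b_k(id:L_\infty\to L_2)\le k^{-1/2}$ on a probability space, cf.\ \cite{PS}.

\begin{lemma}\label{two}
Let $E$ be a linear space of bounded sequences with $\dim E=k\in\N$.
\begin{enumerate}
\item[\rm(i)] If $E\subset c_0$, there is $x\in E$ with $\|x\|_\infty=1$ and $|x_i|=1$ for at least $k$ indices $i$.
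\item[\rm(ii)] For any summable weights $w_i\ge0$ there is $x\in E\setminus\{0\}$ with
\[
\sum_iw_i|x_i|^2\le\frac1k\Big(\sum_iw_i\Big)\|x\|_\infty^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x$ be an extreme point of the unit ball of $(E,\|\cdot\|_\infty)$, and let $I=\{i:|x_i|=1\}$. If $|I|<k$, some $y\in E\setminus\{0\}$ vanishes on $I$. Since $x\in c_0$, we have $\sup_{i\notin I}|x_i|<1$. Hence $x\pm\delta y$ lie in the ball for small $\delta>0$, a contradiction.

(ii) We may assume that the left-hand side vanishes only for $x=0$, so that it defines a scalar product on $E$. Take an orthonormal basis $e^1,\dots,e^k$ and put $\kappa_i=\sum_l|e^l_i|^2$. Then $\sum_iw_i\kappa_i=k$, so $\kappa_j\ge k/\sum_iw_i$ for some $j$. The vector $x=\sum_l\overline{e^l_j}\,e^l$ has $x_j=\kappa_j$ and
\[
\sum_iw_i|x_i|^2=\kappa_j\le\kappa_j^{-1}\|x\|_\infty^2.\qedhere
\]
\end{proof}

Now let the index set $\nabla$ be the disjoint union of finite non-empty sets $\nabla_\mu$, $\mu\in\N_0$. Let $x^\mu$ be the part of $x\in\C^\nabla$ supported in $\nabla_\mu$. For a fixed $1\le p\le\infty$ put
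\[
\|x\|_*=\sup_\mu\|x^\mu\|_p,\qquad\text{and}\qquad
\theta(u)=\frac{1/u-1/p}{1/2-1/p}\quad\text{if } p>2.
\]

\begin{proposition}\label{key}
Let $E$ be a finite-dimensional space of sequences with $\|x\|_*<\infty$. Let $n_\mu>0$ be real numbers with $\sum_\mu n_\mu\le\dim E$.
\begin{enumerate}
\item[\rm(i)] If $p\le u\le\infty$, there is $x\in E$ with $\|x\|_*=1$ and
\[
\|x^\mu\|_u\le n_\mu^{1/u-1/p}\qquad\text{for all }\mu.
\]
\item[\rm(ii)] If $p>2$ and $2\le u\le p$, there is $x\in E$ with $\|x\|_*=1$ and
\[
\|x^\mu\|_u\le\big(|\nabla_\mu|/n_\mu\big)^{\theta(u)/2}\qquad\text{for all }\mu.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The case $p=\infty$ is trivial. For $p<\infty$, multiplying each $x^\mu$ by $n_\mu^{1/p}$ maps $E$ injectively into $c_0$. Lemma \ref{two}\,(i) gives $x\in E$ with $|x_i|\le n_\mu^{-1/p}$ for all $\mu$ and $i\in\nabla_\mu$, and with equality for at least $\sum_\mu n_\mu$ indices. Some $\nabla_\mu$ contains at least $n_\mu$ of these indices, so $\|x\|_*\ge1$. Divide $x$ by $\|x\|_*$ and use $\|x^\mu\|_u\le\|x^\mu\|_\infty^{1-p/u}\|x^\mu\|_p^{p/u}$.

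(ii) Apply Lemma \ref{two}\,(ii) with $w_i=n_\mu/|\nabla_\mu|$ for $i\in\nabla_\mu$, and normalize so that $\|x\|_*=1$. Then $\sum_iw_i|x_i|^2\le1$, whence $\|x^\mu\|_2^2\le|\nabla_\mu|/n_\mu$. Now use $\|x^\mu\|_u\le\|x^\mu\|_2^{\theta(u)}\|x^\mu\|_p^{1-\theta(u)}$.
\end{proof}

For the lower bounds we need the Euclidean sections of Kashin \cite{Ka} and of Figiel, Lindenstrauss and Milman \cite{FLM}. We include the standard proof, cf.\ \cite[Chapter 4]{Pis}. On $\C^m$ put $|x|_u=m^{-1/u}\|x\|_u$; this is non-decreasing in $u$.

\begin{lemma}\label{eucl}
Let $2\le v<\infty$ and $m\in\N$. There is a subspace $H\subset\C^m$ with $\dim H\gtrsim m^{2/v}$ on which $|x|_v\lesssim|x|_1$.
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector in $\re^m$. The concentration inequality states that $\mathbb P(|\phi(g)-\mathbb E\phi(g)|>\delta)\le2\exp(-c\delta^2/K^2)$ for every $K$-Lipschitz function $\phi$, with an absolute constant $c>0$. For $u\in\{1,v\}$ the norm $|\cdot|_u$ is $m^{-1/v}$-Lipschitz, and $a_u=\mathbb E|g|_u$ satisfies $\sqrt{2/\pi}=a_1\le a_v\le(\mathbb E|g_1|^v)^{1/v}$.

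Let $k=\lfloor c'm^{2/v}\rfloor$ with a small $c'>0$. If $k=0$, take for $H$ the constant vectors. Otherwise let $G$ be a standard Gaussian $m\times k$ matrix, and fix a $\frac14$-net of at most $9^k$ points in the unit sphere of $\re^k$. By a union bound, with positive probability
\[
\tfrac34a_u\le|Gy|_u\le\tfrac54a_u\qquad\text{for } u\in\{1,v\}\text{ and all $y$ in the net.}
\]
The maximum $K_u$ of $|Gy|_u$ on the sphere then satisfies $K_u\le\frac54a_u+\frac14K_u$, so $K_u\le\frac53a_u$. The minimum is at least $\frac34a_u-\frac14K_u\ge\frac13a_u$. Thus $G$ is injective and $|x|_v\lesssim|x|_1$ on its range. Take for $H$ the complexification of this range.
\end{proof}

\section{Besov spaces and wavelets}\label{sec4}

From now on $p=p_1$ and $r=p_2$, and the hypotheses of the respective theorem are in force. The following notation lets us treat both settings together:
\[
\renewcommand{\arraystretch}{1.3}
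\begin{array}{l|cccc}
&X&s&N_\mu&M_\mu\\\hline
\text{isotropic}&B^t_{p,q}&t/d&2^{\mu d}&1\\
\text{mixed } (q=p)&S^t_{p,p}B&t&2^\mu&(\mu+1)^{d-1}
\end{array}
\]
We also put
\[
D_\mu=N_\mu M_\mu,\qquad\gamma(u)=s-\frac1p+\frac1u .
\]
The space $X(\Omega)$ is the restriction of $X(\R)$ to $\Omega$, with the quotient norm. In the isotropic case this agrees with the definition by moduli of smoothness \cite{DS}.

\subsection{The wavelet description}
Let $\psi_0$ and $\psi_1$ be a sufficiently smooth, compactly supported Daubechies scaling function and its wavelet. In the isotropic case $(\Psi_i)$ is the usual orthogonal wavelet basis of $L_2(\R)$. Level $0$ consists of the scaling functions, and level $\mu\ge1$ of the wavelets dilated by $2^{\mu-1}$.

In the mixed case put $\psi_{0,m}=\psi_0(\cdot-m)$ and $\psi_{j,m}=2^{-1/2}\psi_1(2^{j-1}\cdot-m)$ for $j\ge1$. To $i=(\bar\nu,\bar m)\in\N_0^d\times\zz^d$ we assign the level $\mu=\nu_1+\dots+\nu_d$ and
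\[
\Psi_i=\psi_{\nu_1,m_1}\otimes\dots\otimes\psi_{\nu_d,m_d},\qquad
Q_i=\prod_{l=1}^d2^{-\nu_l}(m_l,m_l+1).
\]
The indicator function of the dyadic box $Q_i$ is $\chi_i$. In both cases the normalization on level $\mu$ is $\|\Psi_i|L_2\|^2=1/N_\mu$, and we put
\[
Tx=\sum_{\mu=0}^\infty N_\mu^{1/p-s}\sum_{i\text{ of level }\mu}x_i\Psi_i .
\]

\begin{proposition}\label{wave}
\begin{enumerate}
\item[\rm(i)] There is a bounded linear extension operator from $X(\Omega)$ to $X(\R)$.
\item[\rm(ii)] With convergence in the sense of distributions, $T$ is an isomorphism from the sequence space with norm $\big\|(\|x^\mu\|_p)_\mu\big\|_q$ onto $X(\R)$. Here $x^\mu$ is the part of $x$ on level $\mu$.
\item[\rm(iii)] In the mixed case, for $1<u<\infty$,
\begin{equation}\label{LP}
\Big\|\sum_i\lambda_i\Psi_i\Big|L_u\Big\|\asymp\Big\|\Big(\sum_i|\lambda_i|^2\chi_i\Big)^{1/2}\Big|L_u\Big\|.
\end{equation}
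\end{enumerate}
\end{proposition}

For (i) see \cite{Ry} in the isotropic case, and \cite[1.2.8]{Tr10} and \cite{NS} in the mixed case. Part (ii) is \cite[Theorem 3.5]{Tr06} and \cite[Theorem 2.12]{Vy}. Part (iii) is the Littlewood--Paley theorem \cite[1.5.6]{Ni} in the wavelet form of \cite[Theorem 2.12]{Vy}.

Let $\nabla_\mu$ be the set of indices of level $\mu$ for which the support of $\Psi_i$ meets $\Omega$. Then $|\nabla_\mu|\asymp D_\mu$. Given $f\in X(\Omega)$, extend it, apply $T^{-1}$ and keep the coordinates in $\nabla=\bigcup_\mu\nabla_\mu$. This defines a linear map $W$ with
\begin{equation}\label{W}
TWf=f\ \text{ on }\Omega,\qquad\|Wf\|_*\lesssim\|f|X(\Omega)\|.
\end{equation}
In the mixed case we even have $\|Wf\|_p\lesssim\|f|X(\Omega)\|$.

\subsection{Estimates on one level}

\begin{lemma}\label{block}
Let $x$ be supported in $\nabla_\mu$. For $1\le u\le\infty$ (in the mixed case, $1<u<\infty$) we have
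\begin{equation}\label{b1}
M_\mu^{-(1/u-1/2)_+}\|x\|_u\lesssim N_\mu^{\gamma(u)}\|Tx|L_u\|\lesssim M_\mu^{(1/2-1/u)_+}\|x\|_u .
\end{equation}
In the mixed case $M_\mu$ can be replaced by $1$ if only one $\bar\nu$ occurs in the support of $x$. Moreover,
\begin{equation}\label{b2}
\|Tx|L_r\|\lesssim N_\mu^{-\gamma(r)}\|x\|_u\qquad\text{if }1\le u<r.
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1. The isotropic case.} The $\Psi_i$ of level $\mu$ are uniformly bounded. Their supports have volume $\lesssim1/N_\mu$ and bounded overlap. Hence $g=\sum_ix_i\Psi_i$ satisfies $\|g|L_u\|\lesssim N_\mu^{-1/u}\|x\|_u$. The converse follows from $x_i=N_\mu\langle g,\Psi_i\rangle$ and H\"older's inequality on the support of $\Psi_i$. This is \eqref{b1}, and \eqref{b2} follows because $\|x\|_r\le\|x\|_u$.

{\it Step 2. The mixed case of \eqref{b1}.} Boxes with the same $\bar\nu$ are disjoint, so each point lies in at most $M_\mu$ boxes of level $\mu$. Use \eqref{LP}, compare the $\ell_2$- and $\ell_u$-norms on $\C^{M_\mu}$ at each point, and note that $\int\sum_i|x_i|^u\chi_i=N_\mu^{-1}\|x\|_u^u$.

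{\it Step 3. The mixed case of \eqref{b2}.} By \eqref{LP} it suffices to show that
\begin{equation}\label{sob}
\Big\|\sum_Qa_Q|Q|^{-1/r}\chi_Q\Big|L_r\Big\|\lesssim\|a\|_u
\end{equation}
for finite sums over dyadic boxes with $a_Q\ge0$. Let $d=1$ and let $\Lambda$ be a finite set of dyadic intervals. A geometric sum is comparable to its largest term, so
\[
\sum_{I\in\Lambda}|I|^{-1/r}\chi_I\lesssim\Big(\sum_{I\in\Lambda}|I|^{-1}\chi_I\Big)^{1/r}.
\]
The right-hand side has $L_r$-norm $|\Lambda|^{1/r}$. If $\|a\|_u=1$, at most $2^{(j+1)u}$ intervals satisfy $2^{-j-1}<a_I\le2^{-j}$. The norm in \eqref{sob} is therefore $\lesssim\sum_{j\ge0}2^{-j}2^{ju/r}\lesssim1$.

For $d>1$ write $Q=I\times Q'$ and $g_I=\sum_{Q'}a_{I\times Q'}|Q'|^{-1/r}\chi_{Q'}$. The case $d=1$, Minkowski's inequality and induction on $d$ bound the norm in \eqref{sob} by a multiple of
\[
\Big\|\Big(\sum_Ig_I^u\Big)^{1/u}\Big|L_r(\re^{d-1})\Big\|\le\Big(\sum_I\|g_I|L_r(\re^{d-1})\|^u\Big)^{1/u}\lesssim\|a\|_u.\qedhere
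\]
\end{proof}

\begin{remark}
These estimates are known. Inequality \eqref{b2} is a discrete Sobolev embedding, which also serves in \cite{NS} to remove a logarithm. The geometric sum argument is Temlyakov's, and is familiar from $n$-term approximation \cite{De}.
\end{remark}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{sec5}

Write $b_n=b_n(id:X(\Omega)\to L_r(\Omega))$. Put $M=1$ in the isotropic case and $M=(\log n)^{d-1}$ in the mixed case. The orders to be proved are
\[
\begin{array}{ll}
{\rm(A)}\ \ (n/M)^{-s}M^{1/2-1/p},\qquad&{\rm(B)}\ \ (n/M)^{-\gamma(\rho)},\\[1mm]
{\rm(C)}\ \ (n^{p/2}/M)^{-s}M^{1/2-1/p},\qquad&{\rm(D)}\ \ n^{-s}.
\end{array}
\]
Since $0<b_n\le\|id\|$, we may assume that $n$ is large. In cases (B) and (C) we have $\tau=\theta(\rho)/p$, and hence
\begin{equation}\label{thr}
\gamma(\rho)-\theta(\rho)/2=s-\tau .
\end{equation}

\subsection{Estimates from above}\label{above}
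Let $F\subset X(\Omega)$ have dimension $n$ and put $E=W(F)$. By \eqref{W}, $\dim E=n$, and it suffices to find $x\in E$ with $\|x\|_*=1$ for which $\|Tx|L_r(\Omega)\|$ is at most of the claimed order. In the mixed case $\|x\|_p=1$ will do as well. Since $|\Omega|=1$, we may estimate $\|Tx|L_u\|$ for any $u\ge r$ instead.

As in Maiorov's discretization method \cite{Ma}, we distribute the dimension around a level $J$:
\[
n_\mu=c_\varepsilon\,n\,2^{-\varepsilon|\mu-J|},\qquad\text{with $c_\varepsilon>0$ so small that }\sum_\mu n_\mu\le n/2.
\]
In each sum below, the total power of $N_\mu$ decays geometrically as $\mu$ moves away from $J$. The ratio $M_\mu/M_J$ and its inverse are at most $(1+|\mu-J|)^{d-1}$. So for a small fixed $\varepsilon>0$, each sum is bounded by a multiple of its summand evaluated at $\mu=J$.

In Steps 1 and 2, $J$ is the largest integer with $\sum_{\mu<J}|\nabla_\mu|\le n/2$. Then $D_J\asymp n$, $M_J\asymp M$ and $N_J\asymp n/M$. The space
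\[
E_J=\{x\in E:\ x^\mu=0\text{ for all }\mu<J\}
\]
has dimension at least $n/2$.

\medskip\noindent
{\it Step 1. Case {\rm(A)}.} Take $u=\max(p,r)$ in the isotropic case and $u=\rho$ in the mixed case. Then $u\ge\max(p,r)$ and $\gamma(u)>0$. Choose $x\in E_J$ by Proposition \ref{key}\,(i). By \eqref{b1},
\[
\|Tx|L_u\|\lesssim\sum_{\mu\ge J}N_\mu^{-\gamma(u)}M_\mu^{1/2-1/u}\,n_\mu^{1/u-1/p}\lesssim N_J^{-s}M_J^{1/2-1/p},
\]
where we used $n_J\asymp N_JM_J$.

\medskip\noindent
{\it Step 2. Case {\rm(B)}.} By \eqref{thr}, $\gamma(\rho)>\theta(\rho)/2$. If $\rho=2$, take $u=2$. Otherwise $\rho=r$, and we take $u\in[2,r)$ with $1/u$ so close to $1/r$ that $\gamma(\rho)>\theta(u)/2$. Choose $x\in E_J$ by Proposition \ref{key}\,(ii). By \eqref{b1} or \eqref{b2}, respectively,
\[
\|Tx|L_\rho\|\lesssim\sum_{\mu\ge J}N_\mu^{-\gamma(\rho)}(D_\mu/n_\mu)^{\theta(u)/2}\lesssim N_J^{-\gamma(\rho)}.
\]

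\medskip\noindent
{\it Step 3. Case {\rm(C)}.} Here $\rho<p<\infty$, and $\gamma(\rho)<\theta(\rho)/2$ by \eqref{thr}. This time take $J$ with $D_J\asymp n^{p/2}$, so that $M_J\asymp M$ and $N_J\asymp n^{p/2}/M$. Choose $x\in E$ by Proposition \ref{key}\,(ii) with $u=\rho$. For $\mu>J$ we use only H\"older's inequality, which gives $\|x^\mu\|_\rho\lesssim D_\mu^{1/\rho-1/p}$. By \eqref{b1},
\[
\|Tx|L_\rho\|\lesssim\sum_{\mu\le J}N_\mu^{-\gamma(\rho)}M_\mu^{1/2-1/\rho}(D_\mu/n_\mu)^{\theta(\rho)/2}+\sum_{\mu>J}N_\mu^{-s}M_\mu^{1/2-1/p}.
\]
Since $(D_J/n_J)^{\theta(\rho)/2}\asymp D_J^{1/\rho-1/p}$, both sums are $\lesssim N_J^{-s}M_J^{1/2-1/p}$.

\medskip\noindent
{\it Step 4. Case {\rm(D)}.} Define $u$ by $1/u=1/p-s$. The hypotheses give $\max(p,r)<u\le2$. As $E\subset\ell_p\subset c_0$, Lemma \ref{two}\,(i) yields, after normalization, $x\in E$ with $\|x\|_p=1$ and $\|x\|_\infty\le n^{-1/p}$. In \eqref{LP} we bound the $\ell_2$-norm by the $\ell_u$-norm. Since $N_\mu^{1/p-s}=|Q_i|^{-1/u}$ for $i\in\nabla_\mu$, we obtain
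\[
\|Tx|L_u\|\lesssim\|x\|_u\le\|x\|_\infty^{1-p/u}\le n^{-s}.
\]

\subsection{Estimates from below}\label{below}
Let $\mu$ be large, and consider only those $i\in\nabla_\mu$ for which $\Psi_i$ is supported in $\Omega$. Their number is $m\asymp D_\mu$. Indeed, in the mixed case each $\bar\nu$ whose components all exceed a fixed constant contributes $\asymp N_\mu$ of them. We identify sequences on these indices with $\C^m$.

Proposition \ref{wave}\,(ii) gives $\|Tx|X(\Omega)\|\lesssim\|x\|_p$ for $x\in\C^m$. Hence every subspace $H\subset\C^m$ with $\dim H\ge n$ yields
\[
b_n\gtrsim\inf_{x\in H\setminus\{0\}}R(x),\qquad R(x)=\frac{\|Tx|L_r(\Omega)\|}{\|x\|_p}.
\]
The left inequality in \eqref{b1}, with $u=\min(r,2)$, shows that
\begin{equation}\label{low}
R(x)\gtrsim N_\mu^{-\gamma(u)}M_\mu^{1/2-1/u}\frac{\|x\|_u}{\|x\|_p}\gtrsim N_\mu^{-s}M_\mu^{1/2-1/p}\,\frac{|x|_1}{|x|_p}.
\end{equation}

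\noindent
{\it Step 1. Case {\rm(A)} with $p\le2$, and case {\rm(C)}.} Take $H$ from Lemma \ref{eucl} with $v=\max(p,2)$. Then $\dim H\gtrsim D_\mu^{2/v}$, and $R\gtrsim N_\mu^{-s}M_\mu^{1/2-1/p}$ on $H$ by \eqref{low}.

\medskip\noindent
{\it Step 2. Case {\rm(B)}.} If $r\le2$, take $H$ from Lemma \ref{eucl} with $v=2$, and insert $|x|_p\le m^{1/2-1/p}|x|_2\lesssim m^{1/2-1/p}|x|_1$ into \eqref{low}. If $2<r\le p$, take $H=\C^m$, and use \eqref{b1} with $u=r$ together with $\|x\|_r\ge\|x\|_p$. Either way, $\dim H\gtrsim D_\mu$ and $R\gtrsim N_\mu^{-\gamma(\rho)}$ on $H$.

\medskip\noindent
{\it Step 3. The range $2<p\le r$.} Take $H=\C^m$. Then \eqref{b1} with $u=p$ gives $R\gtrsim N_\mu^{-s}$. This covers the rest of case (A), and also the lower bound in Theorem \ref{main3}.

\medskip\noindent
{\it Step 4. Case {\rm(D)}.} Keep only the indices belonging to one of the above $\bar\nu$. Then $m\asymp N_\mu$, and \eqref{low} holds with $M_\mu$ replaced by $1$. Lemma \ref{eucl} with $v=2$ gives $H$ with $\dim H\gtrsim N_\mu$ and $R\gtrsim N_\mu^{-s}$ on $H$.

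\medskip
Given $n$, take the least $\mu$ for which the stated lower bound for $\dim H$ reaches $n$. Then $D_\mu\asymp n$ in (A), (B) and Step 3, $D_\mu\asymp n^{p/2}$ in (C), and $N_\mu\asymp n$ in (D). In every case $M_\mu\asymp M$, and the claimed orders follow. This proves Theorems \ref{main1} and \ref{main2}. \qed

\section{Proof of Theorem \ref{main3}}\label{sec6}

Only the upper bound remains. Take $J$ and $E_J$ as in Steps 1 and 2 of Subsection \ref{above}, and write $N=N_J$. Put
\[
Sx=\Big(\sum_{\mu\ge J}N_\mu^{2(1/p-t)}\sum_{i\in\nabla_\mu}|x_i|^2\chi_i\Big)^{1/2},\qquad x\in E_J.
\]
Let $x$ minimize $\|Sx|L_r\|$ on $\{x\in E_J:\|x\|_p=1\}$, and call the minimum $b$. By \eqref{LP} it suffices to prove $b\lesssim N^{-t}$. We do so by perturbing $x$.

\medskip\noindent
{\it Step 1. Choice of the perturbation.} For $i\in\nabla_\mu$ and $\mu\ge J$, let
\[
w_i=N_\mu^{2(1/p-t)}\int_{Q_i}(Sx)^{r-2}.
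\]
All these boxes lie in a fixed bounded set, and those of level $\mu$ overlap at most $M_\mu$ times. H\"older's inequality and $t>1/p$ therefore give $\sum_iw_i\lesssim N^{2(1/p-t)}M_J\,b^{r-2}$. Choose $y\in E_J$ by Lemma \ref{two}\,(ii), normalized so that $\|y\|_p=N^{-1/p}$. Since $\dim E_J\gtrsim NM_J$,
\[
\int(Sx)^{r-2}(Sy)^2=\sum_iw_i|y_i|^2\lesssim N^{-2t-1}b^{r-2}.
\]
Summing \eqref{b2} with $u=p$ over $\mu\ge J$ and using \eqref{LP}, we also get
\[
\int(Sy)^r\lesssim N^{-r\gamma(r)}\|y\|_p^r=N^{-rt-1}.
\]

\noindent
{\it Step 2. Use of minimality.} For vectors $a,h$ in a Hilbert space, the parallelogram law and Taylor's formula give, respectively,
\begin{align*}
\tfrac12\big(\|a+h\|^p+\|a-h\|^p\big)&\ge\big(\|a\|^2+\|h\|^2\big)^{p/2}\ge\|a\|^p+\|h\|^p,\\
\tfrac12\big(\|a+h\|^r+\|a-h\|^r\big)&\le\|a\|^r+C\big(\|a\|^{r-2}\|h\|^2+\|h\|^r\big).
\end{align*}
Apply the first inequality to each coordinate of $x$ and $y$. As $r>p$, this yields $\frac12\sum_\pm\|x\pm y\|_p^r\ge(1+1/N)^{r/p}\ge1+1/N$. Now use the minimality of $b$, and apply the second inequality in $\ell_2$ at almost every point:
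\[
b^r\Big(1+\frac1N\Big)\le\frac12\sum_\pm\|S(x\pm y)|L_r\|^r\le b^r+\frac{C'}N\big(N^{-2t}b^{r-2}+N^{-rt}\big).
\]
Hence $b^r\lesssim N^{-2t}b^{r-2}+N^{-rt}$, and so $b\lesssim N^{-t}\asymp n^{-t}(\log n)^{(d-1)t}$. \qed

\end{document}
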